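# Nash Incentive-compatible Online Mechanism Learning via Counting Misreports

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planner who learns a mechanism over $T$ rounds from the reports of non-myopic agents. Huh and Kandasamy (2024) proved that mixing a weakly differentially private learner with a commitment mechanism makes truth-telling a Nash equilibrium. With Hedge as the learner, the regret is $O(T^{(1+h)/2})$ when the agents' long-sightedness is $O(T^h)$. Their proof reduces adaptive strategies to fixed report sequences and then removes the misreports by backward induction. We give a self-contained proof that needs neither step: one inequality, linear in the probabilities of misreporting, is summed over the rounds. The proof also lets agents react to the current round's mechanism, and it removes a factor of four from the incentive condition, leaving the optimal constant.

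## 1 Introduction

A mechanism is incentive-compatible (IC) if no agent benefits from misreporting her private type. A planner who does not know which IC mechanism best serves her objective can try to learn it from the reports. Learning, however, creates a new reason to lie, because today's report helps to select tomorrow's mechanism.

For example, suppose a seller posts a price each day and adjusts it according to past bids. A buyer gains nothing on a given day by underbidding. If she expects to return, she may still underbid in order to pay less later.

Huh and Kandasamy (2024), henceforth HK, gave a remedy for general mechanism design problems. The planner uses a learner on which any one report has little influence, and occasionally runs a mechanism that strictly penalizes lying. The difficulty in the analysis is that an agent can lie many times, choosing each lie in response to what she has seen.

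We give a simpler proof of their result, with three advantages. First, it evaluates an arbitrary strategy directly, with no reduction to fixed reports and no induction over the game. Second, it allows a larger class of strategies. Third, it gives the best possible constant in the incentive condition.

### 1.1 Summary of Contributions and Main Results

HK's main result consists of a general incentive theorem and its instantiation with Hedge. We prove both. Below, $\eta$ is the privacy parameter, $\lambda$ is the probability of running the commitment mechanism, $\beta$ is its penalty gap, and $\alpha$ is the agents' long-sightedness.

1. In §4.1, we show that truth-telling is a Nash equilibrium whenever $\lambda\beta\ge\eta(\alpha-1)$. This implies Theorem 4.3 of HK, which assumes $\lambda\beta\ge4\eta\alpha$ and $\eta\le1$.

2. In §4.2, we deduce Theorem 4.5 of HK, for their algorithm and their parameters. The regret against a finite mechanism class $\Pi$ is at most $(\log|\Pi|+34/\beta)\sqrt{\alpha T}$.

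*Key insight.* We compare a deviation with truth-telling separately on each round. Once the current report is replaced by the true type, the expected utility of that round is a fixed function of the earlier reports, and privacy makes this function Lipschitz in Hamming distance. Hence only the number of earlier lies matters, however they were chosen.

*Proof overview.* Let $\ell_t$ be the probability that the deviating agent lies on round $t$. Her expected gain on that round is at most
$$\eta\sum_{\tau<t}\ell_\tau-\lambda\beta\,\ell_t .$$
In the discounted sum of these bounds, every $\ell_\tau$ has a nonpositive coefficient.

### 1.2 Discussion of Most Relevant Works

The model, the algorithm and the original theorems are due to HK, whose proof is the only earlier one we know. They also use our two basic estimates, that a lie costs $\lambda\beta$ now and earns $O(\eta)$ on each later round. Our contribution is the way these estimates are combined; §4.3 compares the two proofs.

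McSherry and Talwar (2007) observed that privacy limits the gain from lying, and showed that exponential weighting is private. Nissim et al. (2012) added a commitment mechanism to obtain exact truthfulness in a single round. Huang et al. (2018) and Abernethy et al. (2019) applied privacy to repeated auctions. Huang et al. point out the obstacle that any such proof must address: changing one bid can change later bids, so the two runs need not produce neighboring datasets.

Weighing the cost of a buyer's lies against her possible future surplus is familiar from strategic pricing (Amin et al., 2013; 2014), where it limits how often an optimal buyer lies. Here the gain, like the cost, is bounded linearly in the number of lies, and this yields exact truthfulness. Our regret calculation is the standard one for Hedge (Freund and Schapire, 1997; Arora et al., 2012).

## 2 Background

**Notation and assumptions.** We write $[T]=\{1,\dots,T\}$ and $x_{<t}=(x_1,\dots,x_{t-1})$. The set of distributions on $Y$ is $\Delta(Y)$. Type spaces are countable, all maps are measurable, and logarithms are natural.

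### 2.1 Mechanism Design

Agent $i\in[n]$ has a type $\theta_i\in\Theta_i$ and receives utility $u_i(\theta_i,s)\in[-1,1]$ from an outcome $s\in S$. An absent agent has type and report $\perp$. A *single-round mechanism* $\pi$ sends each report profile $b$ to a distribution $\pi(b)\in\Delta(S)$. We write
$$u_i(b;\pi,\theta_i):=\mathbb E_{s\sim\pi(b)}\,u_i(\theta_i,s).$$

We call $\pi$ *Nash incentive-compatible* (NIC) if, for every profile $\theta$, every agent $i$ who is present, and every $b_i\in\Theta_i$,
$$u_i(b_i,\theta_{-i};\pi,\theta_i)\le u_i(\theta;\pi,\theta_i).\tag{1}$$
A class $\Pi$ is NIC if all its members are. A *commitment mechanism* $\pi^{\rm com}$ with *penalty gap* $\beta\in(0,2]$ satisfies, for all such $\theta$, $i$ and $b_i$,
$$u_i(b_i,\theta_{-i};\pi^{\rm com},\theta_i)\le u_i(\theta;\pi^{\rm com},\theta_i)-\beta\,\mathbf 1[b_i\ne\theta_i].\tag{2}$$
The bound $\beta\le2$ is no restriction, since utilities lie in $[-1,1]$.

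### 2.2 Differential Privacy

**Definition 2.1 (Privacy).** A map $q:X^m\to\Delta(Y)$ is *$\eta$-differentially private* ($\eta$-DP) if $q(x)(B)\le e^\eta q(x')(B)$ for every event $B$ and all $x,x'$ that differ in one entry. Maps $q_t:X^{t-1}\to\Delta(Y)$, $t\in[T]$, form a *weak $\eta$-DP sequence* if each of them is $\eta$-DP.

We need one standard consequence, an additive form of group privacy (cf. Dwork and Roth, 2014).

**Lemma 2.2.** *If $q$ is $\eta$-DP and $f:Y\to[-1,1]$, then for all $x,x'\in X^m$,*
$$\big|\mathbb E_{q(x)}f-\mathbb E_{q(x')}f\big|\le\eta\sum_{j=1}^m\mathbf 1[x_j\ne x'_j].$$

*Proof.* By the triangle inequality, we may assume that $x$ and $x'$ differ in one entry. Let $p,p'$ be the densities of $q(x),q(x')$ with respect to their sum. Privacy gives $|\log(p/p')|\le\eta$ almost everywhere, so
$$|p-p'|=(p+p')\tanh\big(\tfrac12|\log(p/p')|\big)\le\tfrac\eta2\,(p+p').$$
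Integrating gives $\big|\int f\,(p-p')\big|\le\int|p-p'|\le\eta$. ∎

## 3 Nash Incentive-compatible Online Mechanism Learning

This section recalls the model of HK, with a larger set of strategies.

### 3.1 Online Mechanism Learning

**Agents.** Agent $i$ is present on the rounds $\mathcal T_i\subseteq[T]$, with types $\theta_{i,t}$. She has a non-increasing discount function $\gamma_i:[T]\to[0,1]$. These data are fixed in advance, and we denote them collectively by $A$.

**Objectives.** The planner's objective on round $t$ is a function $G_t(\theta,s)\in[-1,1]$. The sequence of objectives is also fixed in advance.

> **Protocol 1.** On each round $t=1,\dots,T$:
>
> 1. The online mechanism $\mathcal M$ draws a single-round mechanism $\pi_t$ from a distribution determined by $(b_{<t},G_{<t})$.
> 2. The agents who are present see $\pi_t$ and submit reports, forming the profile $b_t$.
> 3. An outcome $s_t\sim\pi_t(b_t)$ is drawn, and $G_t$ is revealed.
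>
> The draws in steps 1 and 3 use fresh randomness.

**Regret.** Let $F_t(\theta,\pi):=\mathbb E_{s\sim\pi(\theta)}G_t(\theta,s)$. With all agents reporting truthfully, define
$$\mathrm{Opt}:=\max_{\pi\in\Pi}\sum_{t=1}^TF_t(\theta_t,\pi),\qquad \mathrm{Reg}:=\mathrm{Opt}-\mathbb E\sum_{t=1}^TG_t(\theta_t,s_t).$$

### 3.2 Nash Incentive Compatibility

**Agent's strategy.** A report on round $t$ may depend on the true types, the whole history of earlier rounds, private randomness, and $\pi_t$. The strategies defined by HK are the special case with no dependence on $\pi_t$. Agent $i$'s total utility is
$$U_i:=\mathbb E\sum_{t\in\mathcal T_i}\gamma_i(t)\,u_i(\theta_{i,t},s_t).$$

**Definition 3.1 (NIC and NICOM).** An online mechanism is *NIC with respect to $A$* if, for every $i$, truth-telling maximizes $U_i$ when the other agents are truthful. For a class $\mathcal A$ of agents, let $\mathcal A_T$ consist of its members with $T$ rounds. An online mechanism is a *Nash incentive-compatible online mechanism* (NICOM) for $\mathcal A$ if it is NIC with respect to every $A\in\mathcal A$ and $\sup_{A\in\mathcal A_T}\mathrm{Reg}\le o(T)$.

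**Definition 3.2 (Long-sightedness).** Let
$$\alpha(A):=\max_{i,t:\ \gamma_i(t)>0}\ \min\Big\{\frac1{\gamma_i(t)}\sum_{\tau=t}^T\gamma_i(\tau),\ |\mathcal T_i|\Big\},\qquad \alpha_T(\mathcal A):=\sup_{A\in\mathcal A_T}\alpha(A).$$

As in HK, we take $\alpha(A)\ge1$, which holds as soon as some participating agent has $\gamma_i(1)>0$. For every $i$ and $\tau\in\mathcal T_i$, the definition gives
$$\sum_{t\in\mathcal T_i,\ t\ge\tau}\gamma_i(t)\le\alpha(A)\,\gamma_i(\tau),\tag{3}$$
because the left side is at most $\sum_{t\ge\tau}\gamma_i(t)$ and, by monotonicity, at most $|\mathcal T_i|\,\gamma_i(\tau)$.

## 4 Method

We state the incentive theorem in §4.1 and apply it to Hedge in §4.2. We then discuss the proof and its limits.

### 4.1 NIC via Counting Misreports

Fix $\lambda\in[0,1]$, a commitment mechanism with penalty gap $\beta$, and a weak $\eta$-DP sequence $(q_t)$ with values in $\Delta(\Pi)$. One input entry of $q_t$ is the data $(b_\tau,G_\tau)$ of one round. On round $t$, HK's mechanism $\mathcal M^{\rm wDP}$ plays
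$$\pi_t:=(1-\lambda)\,\pi_t^{\rm sr}+\lambda\,\pi^{\rm com},\qquad \pi^{\rm sr}_t\sim q_t(b_{<t},G_{<t}).\tag{4}$$
The agents see this lottery, and it is resolved after they report.

**Theorem 4.1.** *Let $\Pi$ be NIC and $\eta\ge0$. If $\lambda\beta\ge\eta\,(\alpha(A)-1)$, then $\mathcal M^{\rm wDP}$ is NIC with respect to $A$.*

*Proof sketch:* On any round, a current lie costs at least $\lambda\beta$, and by Lemma 2.2 each earlier lie is worth at most $\eta$. We sum over rounds and apply (3). Appendix A has the complete proof.

### 4.2 NIC Online Learning via Hedge

Let $\Pi$ be finite. The mechanism $\mathcal M^{\rm Hedge}$ is (4) with the Hedge distributions of learning rate $\eta$:
$$q_t(\pi):=\frac{w_t(\pi)}{Z_t},\qquad w_t(\pi):=\exp\Big(\eta\sum_{\tau<t}F_\tau(b_\tau,\pi)\Big),\qquad Z_t:=\sum_{\pi\in\Pi}w_t(\pi).$$
Writing $\alpha:=\alpha_T(\mathcal A)$, we use HK's parameters
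$$\eta:=\min\Big\{\frac1{\sqrt{\alpha T}},\ \frac{\beta}{16\alpha}\Big\},\qquad\lambda:=\frac{16\eta\alpha}{\beta}.\tag{5}$$
Both lie in $(0,1]$.

**Theorem 4.2.** *Let $\Pi$ be a finite NIC class. With the parameters (5), $\mathcal M^{\rm Hedge}$ is NIC with respect to every $A\in\mathcal A_T$, and*
$$\sup_{A\in\mathcal A_T}\mathrm{Reg}\le\Big(\log|\Pi|+\frac{34}\beta\Big)\sqrt{\alpha_T(\mathcal A)\,T}.$$
*In particular, it is a NICOM if $\alpha_T(\mathcal A)\in o(T)$, and its regret is $O(T^{(1+h)/2})$ if $\alpha_T(\mathcal A)\in O(T^h)$.*

*Proof sketch:* Each Hedge distribution is $4\eta$-DP, so Theorem 4.1 applies. Tracking $Z_t$ bounds the regret of Hedge, and the commitment mechanism adds at most $2\lambda T$. Appendix B has the complete proof.

### 4.3 Discussion I: Comparison with the Original Proof

HK prove the incentive theorem in five steps (their Appendix A):

1. They identify the law of each outcome conditional on the reports.
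2. They use this to bound the utility of an adaptive strategy by that of a fixed report sequence.
3. They define a map that corrects the last misreport in a sequence.
4. They show that this map never lowers utility, treating the learner and the commitment mechanism separately, both on the corrected round and on later rounds.
5. They iterate the map until it reaches truth-telling.

Our proof keeps the two estimates behind step 4 and has no need for the other four steps. Entries are changed one at a time only in Lemma 2.2, where this is the triangle inequality for a fixed function. One could also shorten HK's proof by quoting the one-shot deviation principle, but that would move the backward induction into the citation.

Dropping step 1 is what admits the larger class of strategies. That step uses the fact that $\pi_t^{\rm sr}$ still has law $q_t$ after conditioning on the current report. This is true for HK's strategies. It fails for an agent who lies exactly when a particular mechanism is drawn, although the protocol gives her the information to do so. We remove the current lie before averaging over $\pi^{\rm sr}_t$, so this conditional law never appears.

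### 4.4 Discussion II: Tightness and Limitations

The condition in Theorem 4.1 cannot be relaxed to $\lambda\beta\ge c\,\eta(\alpha(A)-1)$ for any constant $c\in(0,1)$. To see this, take one undiscounted agent who is present on all $T\ge2$ rounds, so that $\alpha(A)=T$. Let $\Theta_1=\{0,1\}$ and $S=\{0,1,+,-\}$. Set $u_1(\theta,\pm)=\pm1$, and $u_1(\theta,s)=\mathbf 1[s=\theta]$ for $s\in\{0,1\}$. The commitment mechanism outputs the report, so $\beta=1$. The class $\Pi$ consists of the two constant mechanisms with outcomes $+$ and $-$.

Let $q_t$ choose $+$ with probability $e^\eta/(1+e^\eta)$ if some earlier report was $1$, and with probability $1/(1+e^\eta)$ otherwise. This is randomized response, and it is $\eta$-DP. An agent whose type is always $0$, and who lies on the first round only, gains
$$2(1-\lambda)(T-1)\tanh(\eta/2)-\lambda.$$
For fixed $T$ and $\lambda=c\,\eta(T-1)$, this is $(1-c)(T-1)\eta+O(\eta^2)$, which is positive for small $\eta$.

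We do not improve HK's regret rate, and we retain their assumptions of a positive penalty gap and of types and objectives fixed in advance. The guarantee is also still a Nash guarantee. If other agents reacted to a lie, the number of altered rounds could exceed the number of lies.

## 5 Application Example

HK's applications follow from their Hedge theorem, so they carry over unchanged. We illustrate the explicit bound with the seller from §1. Let values and candidate prices lie in $\{0,\frac1m,\dots,1\}$, and let the objective be revenue divided by $n$.

As in Huang et al. (2018) and HK, we penalize lies with a random price, here a uniformly chosen midpoint between consecutive grid values. A lie never helps at a fixed price, and it loses at least $1/(2m)$ at a midpoint between the report and the value. Hence (2) holds with $\beta=1/(2m^2)$. Theorem 4.2 gives a NIC pricing algorithm with regret at most $(\log(m+1)+68m^2)\sqrt{\alpha T}$.

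## 6 Summary

We proved the incentive and regret theorems of HK by bounding each round's gain linearly in the probabilities of misreporting. This removes the reduction to fixed reports and the backward induction. It also covers agents who react to the current mechanism, and gives the optimal constant in the incentive condition.

## A Proof of Theorem 4.1

**Theorem 4.1 (restated).** *Let $\Pi$ be NIC and $\eta\ge0$. If $\lambda\beta\ge\eta\,(\alpha(A)-1)$, then $\mathcal M^{\rm wDP}$ is NIC with respect to $A$.*

*Proof.* Let agent $i$ follow any strategy while the others are truthful. Put $\ell_t:=\Pr[b_t\ne\theta_t]$, which is zero for $t\notin\mathcal T_i$. For $t\in\mathcal T_i$, define the non-random functions
$$v_t(\pi):=u_i\big(\theta_t;(1-\lambda)\pi+\lambda\pi^{\rm com},\theta_{i,t}\big)\in[-1,1],\qquad V_t(x):=\mathbb E_{\pi\sim q_t(x,G_{<t})}\,v_t(\pi).$$
Thus $V_t(\theta_{<t})$ is her expected utility on round $t$ if she is always truthful. Under her actual strategy,
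$$\begin{aligned}
\mathbb E\,u_i(\theta_{i,t},s_t)&\le\mathbb E\,v_t(\pi_t^{\rm sr})-\lambda\beta\,\ell_t&&\text{by (1) and (2), given }(\pi^{\rm sr}_t,b_t),\\
&=\mathbb E\,V_t(b_{<t})-\lambda\beta\,\ell_t&&\text{by (4), given }b_{<t},\\
&\le V_t(\theta_{<t})+\eta\sum_{\tau<t}\ell_\tau-\lambda\beta\,\ell_t&&\text{by Lemma 2.2 with }f=v_t.
\end{aligned}$$
Multiply by $\gamma_i(t)$, sum over $t\in\mathcal T_i$, and collect the coefficient of each $\ell_\tau$. Her gain over truth-telling is at most
$$\sum_{\tau\in\mathcal T_i}\ell_\tau\Big(\eta\sum_{t\in\mathcal T_i,\ t>\tau}\gamma_i(t)-\lambda\beta\,\gamma_i(\tau)\Big).$$
By (3), each bracket is at most $\big(\eta(\alpha(A)-1)-\lambda\beta\big)\gamma_i(\tau)\le0$. ∎

## B Proof of Theorem 4.2

**Theorem 4.2 (restated).** *Let $\Pi$ be a finite NIC class and $\alpha=\alpha_T(\mathcal A)$. For every $A\in\mathcal A_T$, the mechanism $\mathcal M^{\rm Hedge}$ with the parameters (5) is NIC and has regret at most $(\log|\Pi|+34/\beta)\sqrt{\alpha T}$.*

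*Proof.* **Incentives.** Since $|F_\tau|\le1$, changing the data of one round multiplies every $w_t(\pi)$, and hence also $Z_t$, by a factor in $[e^{-2\eta},e^{2\eta}]$. So $q_t$ is $4\eta$-DP. Theorem 4.1 applies because $\lambda\beta=16\eta\alpha\ge4\eta(\alpha(A)-1)$.

**Regret.** Let the reports be truthful, and put $m_t:=\mathbb E_{\pi\sim q_t}F_t(\theta_t,\pi)$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$Z_{t+1}/Z_t=\mathbb E_{\pi\sim q_t}\,e^{\eta F_t(\theta_t,\pi)}\le1+\eta m_t+\eta^2\le e^{\eta m_t+\eta^2}.$$
Multiplying over $t$, and using $Z_1=|\Pi|$ and $Z_{T+1}\ge e^{\eta\,\mathrm{Opt}}$, we get $\mathrm{Opt}-\sum_tm_t\le\eta^{-1}\log|\Pi|+\eta T$. Therefore
$$\begin{aligned}
\mathrm{Reg}&=(1-\lambda)\Big(\mathrm{Opt}-\sum_tm_t\Big)+\lambda\Big(\mathrm{Opt}-\sum_tF_t(\theta_t,\pi^{\rm com})\Big)\\
&\le\frac{1-\lambda}{\eta}\log|\Pi|+\eta T+2\lambda T.
\end{aligned}$$
By (5), either $1/\eta=\sqrt{\alpha T}$ or $\lambda=1$, so $(1-\lambda)/\eta\le\sqrt{\alpha T}$. Finally, $\alpha\ge1$ and $\beta\le2$ give
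$$\eta T+2\lambda T\le\frac{34}{\beta}\,\eta\alpha T\le\frac{34}\beta\sqrt{\alpha T}.\qquad∎$$
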